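\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[A Baire category proof of a Frostman type lemma]{A Baire
  category proof of the Frostman type lemma of Persson and Reeve, and
  its application to $\lambda$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider a theorem of Persson and Reeve: if open sets $E_k
  \subset [0,1]$ carry probability measures with bounded $s$-energies
  and a sufficiently regular weak limit, then $\limsup E_k$ lies in
  Falconer's class $\mathscr{G}^s([0,1])$. We give a short proof that
  needs only the Cauchy--Schwarz inequality and Baire's theorem. It
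  also shows that the limsup-set has full Hausdorff content at the
  exponent $s$ itself.

  We then give a new proof of their application to approximation by
  $\lambda$-expansions, for almost every $\lambda \in (\frac12,1)$.
  Here Fourier analysis is replaced by the ham sandwich theorem.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Large intersections and energies}

Falconer's classes $\mathscr{G}^s$ consist of sets whose Hausdorff
dimension remains at least $s$ when countably many of them are
intersected, see \cite{falconer} and \cite{bugeaud}. To define them on
the unit interval, write $|\cdot|$ for Lebesgue measure, and let
$\mathscr{M}^t_\infty(E)$ be the infimum of $\sum |D_i|^t$ over all
covers of $E$ by dyadic intervals $D_i$. A $G_\delta$ set $E \subset
[0,1]$ belongs to $\mathscr{G}^s([0,1])$ if for every $0<t<s$ there is
a $c>0$ with
\begin{equation} \label{eq:class}
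  \mathscr{M}^t_\infty(E \cap D) \geq c |D|^t \qquad \text{for all
    dyadic intervals } D \subset [0,1].
\end{equation}

Our main purpose is to give a simple proof of the following criterion
of Persson and Reeve \cite[Theorem~1]{persson-reeve}. The inequality
\eqref{eq:content} is an addition to their statement.

\begin{theorem} \label{the:frostman}
  Let $0<s<1$, let $E_k$ be open in $[0,1]$, and let $\mu_k$ be Borel
  probability measures with $\mu_k(E_k)=1$ and
  \begin{equation} \label{eq:energy}
    \iint |x-y|^{-s} \, \mathrm{d}\mu_k(x) \mathrm{d}\mu_k(y) \leq C
    \qquad \text{for all } k.
  \end{equation}
  Suppose that $\mu_k \to \mu$ weakly, where $\mu$ has a density $h
  \in L^2$. Suppose also that there are constants $C_\varepsilon$ such
  that
  \begin{equation} \label{eq:density}
    \mu(I)>0 \qquad \text{and} \qquad |I|^{1+\varepsilon} \int_I h^2
    \, \mathrm{d}x \leq C_\varepsilon \, \mu(I)^2
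  \end{equation}
  for all $\varepsilon>0$ and all intervals $I \subset [0,1]$ of
  positive length. Then $E = \limsup E_k$ belongs to
  $\mathscr{G}^s([0,1])$. In fact,
  \begin{equation} \label{eq:content}
    \sum_j |U_j|^s \geq |I|^s
  \end{equation}
  whenever $I \subset [0,1]$ is an interval and the intervals $U_1,
  U_2, \ldots$ cover $E \cap I$.
\end{theorem}

\begin{remark}
  The theorem is printed in \cite{persson-reeve} with $\mu_k$
  supported in the \emph{closure} of $E_k$. This has to be corrected.
  If $\mu_k$ is Lebesgue measure and $E_k$ is the union of the open
  intervals of radius $2^{-j-k}$ about the $j$-th rational, $j \geq
  1$, then $E_k$ is dense but $E$ has dimension zero. Our assumption
  $\mu_k(E_k)=1$ covers measures with support in $E_k$, as in the
  abstract of \cite{persson-reeve} and the restatement in
  \cite{persson-potentials}. Since $\mu_k$ has no atoms, it also
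  covers support in the closure when $E_k$ is a finite union of
  intervals.

  Nothing is lost by taking $s<1$, since no probability measure on
  $[0,1]$ has finite $1$-energy.
\end{remark}

The proof in \cite{persson-reeve} shows that the $t$-energies converge
for $t<s$, reweights $\mu_k$ by the reciprocal of a potential, and
uses Young's inequality to estimate $\mathscr{M}^t_\infty(E_k \cap
D)$. A further lemma removes a loss of $|D|^\varepsilon$, and
Falconer's theory is needed to pass from $E_k$ to $E$. Persson
\cite{persson-potentials, persson-mass} later simplified the
reweighting by means of Jensen's inequality. The shortest version that
we know is in the appendix of \cite{persson-mass}. It treats measures
that are asymptotically comparable to Lebesgue measure, and it too
ends with an appeal to \cite{falconer}. General ways of passing from
the content of $E_k$ to that of $E$, also at the critical exponent,
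have been found by Eriksson-Bique \cite{eriksson-bique} and He
\cite{he}.

We need none of these steps. If a cover violates \eqref{eq:content},
then it misses a compact set of positive length with very small gaps.
Such a set cannot be avoided by the measures $\mu_k$, and so by
Baire's theorem it contains a point of $E$. The complete argument is
in Section~\ref{sec:frostman}.

\subsection{Approximation by $\boldsymbol{\lambda}$-expansions}

For $\frac12<\lambda<1$ and $\alpha>1$, put
\begin{align*}
  F_{\lambda,n} &= \Bigl\{\, (1-\lambda) \sum_{i=0}^n a_i \lambda^i :
  a_i \in \{0,1\} \,\Bigr\}, \\
  E_{\lambda,n}(\alpha) &= \{\, x \in [0,1] :
  \operatorname{dist}(x,F_{\lambda,n}) < 2^{-\alpha n} \,\},
\end{align*}
and $E_\lambda(\alpha) = \limsup_n E_{\lambda,n}(\alpha)$. Persson and
Reeve stated the following application of their criterion
\cite[Theorem~2]{persson-reeve}.

\begin{theorem} \label{the:bernoulli}
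  Almost every $\lambda \in (\frac12,1)$ has the property that
  $E_\lambda(\alpha) \in \mathscr{G}^{1/\alpha}([0,1])$ for all
  $\alpha>1$.
\end{theorem}

\begin{remark}
  The argument in the arXiv version of \cite{persson-reeve} rests on a
  fourth moment estimate, Proposition~3 there, and on higher analogues
  whose proofs are omitted. That estimate cannot hold as stated. The
  product $\prod_{i=0}^k \cos^4(\pi\lambda^i\xi)$ is a cosine sum with
  non-negative coefficients and constant term at least $(3/8)^{k+1}$.
  Integrating it against $(1-2^{-\alpha k}|\xi|)_+$, we get for $s
  \leq \frac12$ that
  \[
  \int_{|\xi| \leq 2^{\alpha k}} |\xi|^{2s-1} \prod_{i=0}^k
  \cos^4(\pi\lambda^i\xi) \, \mathrm{d}\xi \geq 4^{\alpha s k}
  (3/8)^{k+1}.
  \]
  When $\alpha s$ is close to $1$, this grows faster than the asserted
  bound $C4^{(\alpha s-1)k}+D$. We therefore take another route.
\end{remark}

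Theorem~\ref{the:bernoulli} is proved in Section~\ref{sec:bernoulli}.
We show that $F_{\lambda,n}$ typically has a large, well separated
subset, and then apply Theorem~\ref{the:frostman} with $\mu$ equal to
Lebesgue measure. No information about the densities of Bernoulli
convolutions is required.

\section{Proof of Theorem~\ref{the:frostman}} \label{sec:frostman}

\subsection{Two lemmata on fat sets}

The assumptions of Theorem~\ref{the:frostman} are in force throughout
this section. Call a set $F$ \emph{fat} if $|F|>0$ and
\[
F = J \setminus \bigcup_i G_i, \qquad \sum_i |G_i|^s < \infty,
\]
where $J \subset [0,1]$ is an interval and the $G_i$ are disjoint open
intervals.

\begin{lemma} \label{lem:positive}
  If $F$ is fat, then $\mu(F)>0$.
\end{lemma}

\begin{proof}
  Suppose that $\mu(F)=0$, and fix $0<\varepsilon<1-s$. Divide $J$
  into intervals $I$ of equal length $\delta$. By the Cauchy--Schwarz
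  inequality and \eqref{eq:density},
  \[
  0 < \mu(I)^2 = \biggl( \int_{I \setminus F} h \, \mathrm{d}x
  \biggr)^2 \leq |I \setminus F| \, C_\varepsilon
  \delta^{-1-\varepsilon} \mu(I)^2,
  \]
  so that $|I| \leq C_\varepsilon \delta^{-\varepsilon} |I \setminus
  F|$. We sum this over those $I$ that meet $F$. They can meet $G_i$
  only within distance $\delta$ of its endpoints, and hence
  \[
  |F| \leq C_\varepsilon \delta^{-\varepsilon} \sum_i \min\{ |G_i|,
  2\delta \} \leq C_\varepsilon \delta^{-\varepsilon} (2\delta)^{1-s}
  \sum_i |G_i|^s.
  \]
  Letting $\delta \to 0$ gives $|F|=0$, a contradiction.
\end{proof}

The next lemma uses the computation from a well known proof that
finite energy implies positive Hausdorff measure, see
\cite[Theorem~4.27]{morters-peres}.

\begin{lemma} \label{lem:limit}
  If $F$ is fat, then $\liminf_{k} \mu_k(F) \geq \mu(F)$.
\end{lemma}

\begin{proof}
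  The squares $G_i \times G_i$ are disjoint, so \eqref{eq:energy}
  gives $\sum_i \mu_k(G_i)^2 |G_i|^{-s} \leq C$. By the
  Cauchy--Schwarz inequality,
  \[
  \sum_{i>N} \mu_k(G_i) \leq r_N := \biggl( C \sum_{i>N} |G_i|^s
  \biggr)^{1/2}
  \]
  for all $k$. The set $F_N = J \setminus \bigcup_{i \leq N} G_i$ is a
  finite union of intervals and $\mu$ has no atoms, so $\mu_k(F_N) \to
  \mu(F_N) \geq \mu(F)$. Thus $\liminf_k \mu_k(F) \geq \mu(F) - r_N$,
  and $r_N \to 0$.
\end{proof}

\subsection{Conclusion of the proof}

We will use that
\begin{equation} \label{eq:subadditive}
  \Bigl( \sum x_j \Bigr)^\theta \leq \sum x_j^\theta \qquad \text{if }
  x_j \geq 0 \text{ and } 0 < \theta \leq 1.
\end{equation}
Taking $\theta = t/s$, we see that \eqref{eq:content} implies
\eqref{eq:class} with $c=1$. As $E$ is a $G_\delta$ set, it is enough
to prove \eqref{eq:content}.

Suppose that the $U_j$ cover $E \cap I$ and that $\sum |U_j|^s <
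|I|^s$. After shrinking $I$ and enlarging the $U_j$ slightly, we may
assume that $I$ is compact and that the $U_j$ are open. By
\eqref{eq:subadditive}, the compact set $I \setminus \bigcup U_j$ has
positive Lebesgue measure. Let $K$ be the support of the restriction
of Lebesgue measure to this set. Then $K$ is compact and non-empty,
and it is disjoint from all $U_j$, and therefore from $E$.

Let $G$ be a gap of $K$, that is, a bounded component of $\R \setminus
K$. Almost all of $G$ is covered by the $U_j$, and any $U_j$ that
meets $G$ is contained in $G$. By \eqref{eq:subadditive},
\[
\sum_G |G|^s \leq \sum_G \sum_{U_j \subset G} |U_j|^s < \infty.
\]

If $V$ is an open interval that meets $K$, then $|K \cap V|>0$ by the
definition of $K$, and so $K \cap V$ is fat. By the two lemmata,
$\mu_k(K \cap V)>0$ for all large $k$, and then $E_k$ meets $K \cap
V$. Hence $K \cap \bigcup_{k \geq n} E_k$ is open and dense in $K$ for
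every $n$. By Baire's theorem these sets have a common point. It lies
in $K \cap E$, which is a contradiction. \qed

\section{Proof of Theorem~\ref{the:bernoulli}} \label{sec:bernoulli}

We regard the points of $F_{\lambda,n}$ as curves parametrised by
$\lambda$, and show that they are seldom close to each other. For
$\lambda$ in the range where these curves cross transversally,
estimates of this kind are known, see \cite{benjamini-solomyak} and
\cite{baker}. For larger $\lambda$ there are tangencies, which we deal
with in Sections~\ref{sec:signs} and \ref{sec:collisions}. The result
is applied to $F_{\lambda,n}$ in Section~\ref{sec:separation}, and the
measures are constructed in Section~\ref{sec:measures}.

Proposition~\ref{pro:collisions} below is a close relative of Zahl's
estimate for curves with tangencies of bounded order \cite{zahl}, and
of the projection theorem of Gan, Guo and Wang \cite{gan-guo-wang}. We
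prove it directly. From \cite{zahl} we borrow the idea of lifting
curves to their jets and tangencies to prisms. From Guth \cite{guth}
we borrow the idea of bisecting by a polynomial and counting its zeros
along translated curves. The one result that we quote is the
polynomial ham sandwich theorem \cite{stone-tukey, guth}: \emph{for
  any $M \geq 1$ bounded open sets in $\R^d$, there is a non-zero
  polynomial of degree at most $C_d M^{1/d}$ that bisects each of
  them.} Here a function bisects a set if it is positive on one half
and negative on the other, in the sense of Lebesgue measure.

\subsection{A lemma on sign changes} \label{sec:signs}

We use the maximum norm on $\R^k$. For a smooth function $f$ on
$[0,1]$, put
\[
\Gamma f = (f, f', \ldots, f^{(k-1)}), \qquad \lVert f \rVert_{C^k} =
\max_{0 \leq j \leq k} \sup |f^{(j)}|.
\]
The following lemma is a crude form of the Poincar\'e inequality for
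bracket generating vector fields, compare \cite{jerison}.

\begin{lemma} \label{lem:signs}
  Given $k \geq 1$ and $A \geq 1$, there are $R, \beta, \eta > 0$ with
  the following property. Suppose that $\lVert f \rVert_{C^k}, \lVert
  g \rVert_{C^k} \leq A$, and that $\varphi = f-g$ satisfies $\sup
  |\varphi^{(k)}| \geq 1/A$ and $\sup |\varphi^{(k+1)}| \leq \eta$.
  Let $P$ be a continuous function on $[0,1) \times \R^k$ that bisects
  $(0,1)^{k+1}$, let
  \[
  Z_f = \{\, y \in [-R,R]^k : P(u, \Gamma f(u) + y) = 0 \text{ for
    some } u \in [0,1) \,\},
  \]
  and define $Z_g$ likewise. Then $|Z_f| \geq \beta$ or $|Z_g| \geq
  \beta$.
\end{lemma}

\begin{proof}
  All constants will depend only on $k$ and $A$. Put $\gamma = \Gamma
  \varphi$ and $Q = [-2A,2A]^k$. We claim that there is a constant $L$
  such that every $v \in Q-Q$ can be written as
  \begin{equation} \label{eq:chain}
    v = \sum_{i=1}^L \bigl( \gamma(u_i) - \gamma(u_i') \bigr), \qquad
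    u_i, u_i' \in (0,1).
  \end{equation}
  The map $\Phi(u_1,\ldots,u_k) = \sum \gamma(u_i)$ has Jacobian $\det
  (\varphi^{(j)}(u_i))_{i,j=1}^k$. For a polynomial of degree $k$ with
  $k$-th derivative $a$, this is a fixed non-zero multiple of $a^k
  \prod_{i<j} (u_j-u_i)$. By Taylor's formula, $\varphi$ is within
  $\eta$ in $C^k$ of such a polynomial with $|a| \geq 1/A$. So if
  $\eta \leq 1$ is small, the Jacobian at $w = (\frac{1}{k+1}, \ldots,
  \frac{k}{k+1})$ is bounded away from zero. The first and second
  partial derivatives of $\Phi$ are bounded by $2A$. By the inverse
  function theorem, $\Phi((0,1)^k) - \Phi(w)$ contains a ball of
  constant radius about $0$. Dividing $v$ into equal parts that lie in
  this ball, we get \eqref{eq:chain}.

  Let $R = 2A+4AL$, and suppose that $|Z_f|, |Z_g| < \beta$. For $y
  \in [-R,R]^k \setminus Z_f$, the sign $\sigma_f(y)$ of $P(u,\Gamma
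  f(u)+y)$ does not depend on $u$. Define $\sigma_g$ in the same way.
  Then
  \begin{equation} \label{eq:signs}
    \sigma_f(y) = \sigma_g(y+\gamma(u))
  \end{equation}
  whenever both sides are defined. Let $Q_\pm$ be the set of $y \in Q
  \setminus Z_f$ with $\sigma_f(y) = \pm 1$. For some $u$, the
  function $P(u,\cdot)$ is positive on at least half of $(0,1)^k$.
  Translating by $-\Gamma f(u)$, we find that $|Q_+| \geq \frac12 -
  \beta$. Similarly $|Q_-| \geq \frac12 - \beta$.

  Fix $v \in Q-Q$ and a representation \eqref{eq:chain}. If $y \in
  Q_+$ and $y+v \in Q_-$, then the chain
  \[
  y, \quad y+\gamma(u_1), \quad y+\gamma(u_1)-\gamma(u_1'), \quad
  \ldots, \quad y+v
  \]
  stays in $[-R,R]^k$, and by \eqref{eq:signs} one of its $2L-1$ inner
  points must lie in $Z_f \cup Z_g$. Hence $|Q_+ \cap (Q_- - v)| \leq
  4L\beta$. Integration over $v$ gives $|Q_+| |Q_-| \leq 4L\beta
  (8A)^k$, which is impossible if $\beta$ is small.
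\end{proof}

\subsection{An estimate on collisions of curves} \label{sec:collisions}

For a finite set $\cF$ and $B \subset \cF \times [0,1)$, we denote by
$|B|$ the measure of $B$ with respect to the product of counting
measure and Lebesgue measure.

\begin{proposition} \label{pro:collisions}
  Given $k \geq 0$, $A \geq 1$ and $b>0$, there is a $C$ with the
  following property. Let $n \geq 2$ and $2^{-n} \leq \delta \leq 1$.
  Let $\cF$ consist of $N$ polynomials of degree at most $n$, with
  $\lVert f-g \rVert_{C^{k+1}} \leq A$ for all $f,g \in \cF$. Then
  there is a set $B \subset \cF \times [0,1)$ with $|B| \leq n^{-b}N$
  such that, for each $(f,t) \notin B$, at most $n^C \delta N$
  polynomials $g \in \cF$ satisfy
  \begin{equation} \label{eq:collision}
    (g,t) \notin B, \quad |(f-g)(t)| \leq \delta, \quad \max_{0 \leq j
      \leq k} |(f-g)^{(j)}(t)| \geq 1/A.
  \end{equation}
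\end{proposition}

\begin{proof}
  We use induction on $k$. If $k=0$, then \eqref{eq:collision} forces
  $\delta \geq 1/A$, and we can take $B = \emptyset$.

  Let $k \geq 1$. Put $A' = 2^{k+4}A$, and let $R,\beta,\eta$ be given
  by Lemma~\ref{lem:signs} for $k$ and $A'$. We write $\lesssim$ for
  inequality up to a factor that depends only on $k$ and $A$. Let $H =
  n^c$, where $c = c(k,A,b)$ is large. In particular, we require that
  $AH^{-1/k} < \min\{\eta, 1/A\}$.

  By a \emph{scale} we mean a number $\tau \in \{1, \frac12, \frac14,
  \ldots\}$ with $\tau^k \geq \delta$. There are at most $n+1$ scales.
  For a scale $\tau$, a dyadic interval $I = [t_I, t_I+\tau) \subset
  [0,1)$ and $z \in \Z^k$, put
  \[
  f_I(u) = \tau^{-k} f(t_I+\tau u), \qquad \cF_{I,z} = \{\, f \in \cF
  : |\Gamma f_I(0) - z| \leq 4A \,\}.
  \]
  We call $\cF_{I,z}$ a \emph{cluster}. Given $I$, each $f$ lies in
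  $\cF_{I,z}$ for $\lesssim 1$ values of $z$. We always have
  $|(f_I-g_I)^{(k)}| \leq A$. By Taylor's formula, any two members of
  $\cF_{I,z}$ therefore satisfy
  \begin{equation} \label{eq:cluster}
    \lVert f_I-g_I \rVert_{C^k} \leq 8eA \leq A', \qquad \sup
    |(f_I-g_I)^{(k+1)}| \leq A\tau.
  \end{equation}
  A cluster is \emph{heavy} if it has more than $H\tau^k N$ members.
  The number of heavy clusters at scale $\tau$ is $\lesssim H^{-1}
  \tau^{-k-1}$.

  \emph{The set $B$.} Consider a scale $\tau$ at which there are heavy
  clusters. In each of them choose a member $p$, and form the prism
  \[
  \{\, (t_I+\tau u, \, \Gamma p_I(u)+y) : (u,y) \in (0,1)^{k+1} \,\}.
  \]
  Let $P$ be a non-zero polynomial of degree $D \lesssim H^{-1/(k+1)}
  \tau^{-1}$ that bisects all these prisms. For $f \in \cF$ and a
  dyadic interval $I$ of length $\tau$, let $Z(f,I)$ be the set of $y
  \in [-R,R]^k$ such that
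  \[
  P(t_I+\tau u, \, \Gamma f_I(u)+y) = 0 \qquad \text{for some } u \in
  [0,1).
  \]
  In terms of $t = t_I+\tau u$ we have $\Gamma f_I(u) = (\tau^{j-k}
  f^{(j)}(t))_{0 \leq j<k}$. The left hand side above is thus a
  polynomial in $t$, of degree at most $nD$, that does not depend on
  $I$. For almost every $y$ it is not identically zero, and so
  \[
  \sum_{|I|=\tau} |Z(f,I)| \leq (2R)^k nD.
  \]
  We include $\{f\} \times I$ in $B$ whenever $|Z(f,I)| \geq \beta$.
  Summed over all $f$ and all scales, this contributes $\lesssim n^2
  H^{-1/(k+1)} N$ to $|B|$.

  Next, for every cluster, we apply the induction hypothesis to $\{\,
  f_I : f \in \cF_{I,z} \,\}$, with $k-1$, $A'$, $c$,
  $\delta\tau^{-k}$ in place of $k$, $A$, $b$, $\delta$. This is
  allowed by \eqref{eq:cluster}. Let $C'$ be the exponent obtained.
  Whenever $(f_I,u)$ is in the resulting exceptional set, we include
  $(f,t_I+\tau u)$ in $B$. In total this contributes $\lesssim
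  n^{1-c}N$. Hence $|B| \leq n^{-b}N$ if $c$ is large enough.

  \emph{The count.} Fix $(f,t) \notin B$. If $g$ satisfies
  \eqref{eq:collision}, write $\varphi = f-g$, and assign to $g$ the
  smallest scale $\tau$ for which
  \begin{equation} \label{eq:scale}
    |\varphi^{(j)}(t)| \leq A\tau^{k-j}, \qquad 0 \leq j < k.
  \end{equation}
  Note that \eqref{eq:scale} holds for $\tau=1$. It is enough to count
  the $g$ that are assigned a given scale $\tau$, and we may assume
  that there is at least one. Let $I$ be the dyadic interval of length
  $\tau$ containing $t = t_I+\tau u$, and let $z \in \Z^k$ be nearest
  to $\Gamma f_I(0)$. By \eqref{eq:scale} we have $|\Gamma
  \varphi_I(u)| \leq A$, and then $|\Gamma \varphi_I(0)| \leq eA$ by
  Taylor's formula. So $f$ and all these $g$ belong to $\cF_{I,z}$.

  Suppose that this cluster is heavy, with chosen member $p$. Then
  $H\tau^k<1$, so that $A\tau < \min\{\eta,1/A\}$. By
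  \eqref{eq:collision} and \eqref{eq:scale}, $|\varphi_I^{(k)}(u)| =
  |\varphi^{(k)}(t)| \geq 1/A$. In view of \eqref{eq:cluster},
  Lemma~\ref{lem:signs} applies to $f_I-p_I$, $g_I-p_I$ and the
  function $(u',y) \mapsto P(t_I+\tau u', \Gamma p_I(u')+y)$. It shows
  that $|Z(f,I)| \geq \beta$ or $|Z(g,I)| \geq \beta$. This is
  impossible, since neither $(f,t)$ nor $(g,t)$ is in $B$.

  Hence the cluster has at most $H\tau^k N$ members. If $\tau$ is the
  smallest of all scales, this number is less than $2^k H\delta N$.
  Otherwise \eqref{eq:scale} fails for $\tau/2$, so each of our $g$
  satisfies
  \[
  |\varphi_I(u)| \leq \delta\tau^{-k}, \qquad \max_{0 \leq j \leq k-1}
  |\varphi_I^{(j)}(u)| \geq 2^{-k}A \geq 1/A'.
  \]
  By the induction hypothesis, their number is at most $n^{C'}
  \delta\tau^{-k} \cdot H\tau^k N = n^{C'+c} \delta N$. Summing over
  the scales completes the induction.
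\end{proof}

\subsection{Separated $\boldsymbol{\lambda}$-expansions}
\label{sec:separation}

\begin{proposition} \label{pro:separation}
  For almost every $\lambda \in (\frac12,1)$ there is a $C$ such that,
  for all large $n$, the set $F_{\lambda,n}$ has a
  $(1-\lambda)2^{-n}$-separated subset with at least $n^{-C}2^n$
  points.
\end{proposition}

\begin{proof}
  It is enough to consider $\lambda = \frac12 + (q-\frac12)t$, where
  $t \in [0,1]$ and $q \in (\frac12,1)$ is fixed. There are $k$ and
  $A$ such that every series $\varphi(t) = \sum c_i \lambda^i$ with
  $c_i \in \{-1,0,1\}$ and $c_0 \neq 0$ satisfies
  \[
  \max_{0 \leq j \leq k} |\varphi^{(j)}(t)| \geq 1/A, \qquad t \in
  [0,1].
  \]
  This is a standard compactness argument, compare \cite{hochman}.
  Indeed, if it failed for $k=A=1,2,\ldots$, then a limit of
  counterexamples would be a series of the same form with a zero of
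  infinite order, contrary to analyticity. Increasing $A$, we also
  have $\lVert \varphi \rVert_{C^{k+1}} \leq A$, whether or not $c_0
  \neq 0$.

  For a word $a = a_0 a_1 \ldots a_r$ of zeros and ones, put $f_a(t) =
  \sum a_i \lambda^i$. For $0 \leq l \leq n$, apply
  Proposition~\ref{pro:collisions} with $b=3$ and $\delta = 2^{l-n}$
  to the $2^{n+1-l}$ polynomials given by words of length $n+1-l$.
  Denote the exceptional set by $B_l$. Say that $a \in \{0,1\}^{n+1}$
  is \emph{good} at $t$ if $(f_{a_l \ldots a_n}, t) \notin B_l$ for
  all $l$. The proportion of words that are not good at $t$ has
  integral at most $(n+1)n^{-3}$, which is summable. So for almost
  every $t$ there are at least $2^n$ good words when $n$ is large.

  Suppose that $a$ and $a'$ are good at $t$, that they first differ at
  position $l$, and that $|f_a(t)-f_{a'}(t)| \leq 2^{-n}$. Since
  $\lambda \geq \frac12$, the polynomials of their tails $a_l \ldots
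  a_n$ and $a_l' \ldots a_n'$ satisfy \eqref{eq:collision} with
  $\delta = 2^{l-n}$. Given $a$ and $l$, there are thus at most $2n^C$
  such words $a'$. A greedy selection now gives at least
  $2^n/(1+2(n+1)n^C)$ good words for which the values $f_a(t)$ are
  $2^{-n}$-separated. It remains to multiply by $1-\lambda$ and
  increase $C$.
\end{proof}

\subsection{Construction of the measures} \label{sec:measures}

Fix $\lambda$ as in Proposition~\ref{pro:separation}, and let $Y_n
\subset F_{\lambda,n}$ be the separated set that it provides. Fix
$\alpha>1$ and $0<s<t<1/\alpha$. For large $n$, put
\[
m = \lfloor \sqrt{n} \rfloor, \quad M = \lfloor \lambda^{-m}/3
\rfloor, \quad d = (1-\lambda)\lambda^m 2^{-n}, \quad \rho =
2^{-\alpha(m+n)},
\]
and note that $\rho < d/2$.

Since $[0,\lambda] \cup [1-\lambda,1] = [0,1]$, the intervals
$[y,y+\lambda^m]$ with $y \in F_{\lambda,m-1}$ cover $[0,1]$. Divide
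$[0,1]$ into $M$ equal intervals $J$, and choose $y_J \in
F_{\lambda,m-1}$ such that $[y_J,y_J+\lambda^m]$ contains the midpoint
of $J$. The set
\[
X = \bigcup_J (y_J + \lambda^m Y_n) \subset F_{\lambda,m+n}
\]
is $d$-separated, and $1/\#X \leq n^{C+1}d$ for large $n$. Let $\mu_n$
be normalised Lebesgue measure on the open $\rho$-neighbourhood of
$X$. Then $\mu_n(E_{\lambda,m+n}(\alpha))=1$. Moreover $\mu_n(J) =
|J|$ for each $J$, so $\mu_n$ converges weakly to Lebesgue measure,
which satisfies \eqref{eq:density}.

An interval $U$ of length $r \leq 1$ meets at most $rM+2$ of the
intervals $J$, and at most $r/d+2$ components of the
$\rho$-neighbourhood of $X$. Hence
\[
\mu_n(U) \leq
\begin{cases}
  3r \leq 3r^t & \text{if } r \geq 1/M, \\
  3n^{C+1} r \leq 3 n^{C+1} M^{t-1} \, r^t & \text{if } d \leq r <
  1/M, \\
  3n^{C+1} d \min\{1, r/\rho\} \leq 3 n^{C+1} d \rho^{-t} \, r^t &
  \text{if } r<d.
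\end{cases}
\]
Both $n^{C+1}M^{t-1}$ and $n^{C+1}d\rho^{-t}$ tend to zero, the latter
because $\alpha t<1$. So for large $n$ we have $\mu_n(U) \leq 3|U|^t$
for all intervals $U$, and
\[
\int |x-y|^{-s} \, \mathrm{d}\mu_n(y) \leq 3 \sum_{j=0}^\infty
2^{(j+1)s} \, 2^{(1-j)t} < \infty
\]
for all $x$. This gives \eqref{eq:energy}. By
Theorem~\ref{the:frostman}, the $G_\delta$ set $E_\lambda(\alpha)$
contains a member of $\mathscr{G}^s([0,1])$. As $s<1/\alpha$ was
arbitrary, $E_\lambda(\alpha) \in \mathscr{G}^{1/\alpha}([0,1])$. \qed

\end{document}
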